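\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\om}{\overline{m}}
\newcommand{\um}{\underline{m}}
\newcommand{\ul}{\underline{\lambda}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Optimal habitats for (non)local diffusion]{Optimal habitats for (non)local diffusion in every dimension, and a Borell inequality on flat tori}
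\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the arrangement of resources that is best for the survival of a population moving by Brownian motion, by L\'evy flights, or by a superposition of the two, in a periodic landscape or in a reflecting box.

When the favorable and the hostile resources are nearly balanced, we solve this problem exactly: the minimizers of the principal eigenvalue are precisely the flat slabs orthogonal to a longest side. This holds in every dimension and for every fractional exponent, in a range of parameters that does not depend on the dimension or on the shorter sides.

The main ingredient is a sharp inequality of independent interest. On every rectangular flat torus and at every time, among the sets of half the total volume, slabs retain the most heat. This is a counterpart of Borell's Gaussian noise stability theorem, and it extends Hadwiger's isoperimetric theorem for the cube to all positive times. It also solves the fractional isoperimetric problem on these tori at half volume.
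\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Think of a species living in a heterogeneous landscape, with a growth rate~$m$ that is positive in the favorable zones and negative in the hostile ones. Its members explore the landscape by short random steps, by long jumps, or by both. In the logistic model, the species persists when a weighted principal eigenvalue~$\lambda_1(m)$ is small enough. Cantrell and Cosner~\cite{CC} asked which arrangement of a given amount of resources makes this eigenvalue as small as possible.

For mixed local and nonlocal dispersal, this question was taken up by Dipierro, Proietti Lippi and Valdinoci~\cite{DPV}. They estimated the optimal eigenvalue in several regimes of large resources, but did not determine the optimal arrangements. In this paper we determine them in one of these regimes, for periodic and reflecting environments of any dimension.
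\medskip

The setting is the following. Let~$n\ge1$ and $1=L_1\ge L_2\ge\dots\ge L_n>0$, where the choice~$L_1=1$ only fixes the unit of length. The environment~$\Omega$ is either the periodic cell $\prod_i(\R/2L_i\Z)$ or the box~$\prod_i(0,L_i)$. \emph{Integrals and measures on~$\Omega$ are normalized so that~$|\Omega|=1$.} Given $s\in(0,1)$ and $\alpha,\beta\ge0$ with~$\alpha+\beta>0$, we set
\[
\LL:=-\alpha\Delta+\beta(-\Delta)^s=\psi(-\Delta),\qquad \psi(z):=\alpha z+\beta z^s,
\]
and we call~$\E$ the quadratic form of~$\LL$. In the periodic case, $(-\Delta)^s$ is the usual integral fractional Laplacian acting on periodic functions. In the box, it is the power of the Neumann Laplacian, which models a reflecting barrier as in~\cite{PV}.

For $\om,\um>0$ and $m_0\in(-\um,0)$, let~$\M$ be the class of resources~$m$ with $-\um\le m\le\om$, $\int_\Omega m=m_0$ and~$m^+\not\equiv0$. We consider
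\begin{equation}\label{OPT}
\lambda_1(m):=\min\left\{\E(u)\;:\;\int_\Omega mu^2=1\right\},\qquad
\ul=\ul(\om,\um,m_0):=\inf_{m\in\M}\lambda_1(m).
\end{equation}
The natural candidates are the bang-bang resources
\begin{equation}\label{BB}
m=\om\chi_D-\um\chi_{\Omega\setminus D},\qquad |D|=\delta:=\frac{\um+m_0}{\um+\om},
\end{equation}
and the problem is to find the shape of the favorable region~$D$.

For classical diffusion in dimension one, $D$ is an interval, see~\cite{BHR,LY}. In a rectangle or a periodic cell, rearrangements show that~$D$ is monotone in each variable~\cite{BHR,LLNP}, but they cannot decide among the many monotone shapes. In the plane, the simulations of Roques and Hamel~\cite{RH} and of Kao, Lou and Yanagida~\cite{KLY} produce rounded patches or straight stripes, depending on the parameters, and~\cite{KLY} analyzes the local optimality of stripes. For small~$\delta$, the optimal regions are described asymptotically in~\cite{MPV,FMPV,Ver}. Regarding their regularity, see~\cite{FMP}. We do not know of any earlier determination of a global minimizer in a cube of dimension~$n\ge3$, nor, for nonlocal dispersal, in a cube of dimension~$n\ge2$.

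Let us call \emph{slab} of measure~$\delta$ a set of the form $\{|x_i-c|<\delta\}$ in the periodic case, and of the form $\{x_i<\delta\}$ or $\{x_i>1-\delta\}$ in the box, where~$i$ is an index with~$L_i=1$. Our main result is:

\begin{theorem}\label{MAIN}
There exists~$\varepsilon>0$, depending only on~$\alpha$, $\beta$ and~$s$, such that the following holds for all~$n\ge1$ and all~$L_2,\dots,L_n$. If
\begin{equation}\label{BAL}
|\om-\um|+|m_0|\le\varepsilon\,\um,
\end{equation}
then the minimizers in~\eqref{OPT} are precisely the resources~\eqref{BB} in which~$D$ is a slab.
\end{theorem}

Thus the optimal interface is exactly flat, and not just flat in the limit. No thinness of~$\Omega$ is required, and~$\varepsilon$ does not deteriorate with the dimension. Some restriction on the parameters is necessary, since in a square thin stripes are not optimal~\cite{KLY}.

Condition~\eqref{BAL} covers the regime in which $\om=\um=M$ is large and~$m_0$ is fixed. In this regime, Theorem~1.5 and Corollary~1.6 of~\cite{DPV} give a bound of order~$1/M$ for their problem. In our setting we find the exact rate and constant. To state them, let
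\[
\psi_1:=\psi(\pi^2)\qquad\text{and}\qquad
\G_*:=\frac2{\pi^2}\sum_{k\ge1\text{ odd}}\frac1{k^2\,\psi(\pi^2k^2)}.
\]

\begin{cor}\label{RATE}
For all values of the parameters,
\begin{equation}\label{LOW}
\ul\ge\frac{|m_0|}{(\om+\um)^2\,\G_*+|m_0|\,\om/\psi_1}.
\end{equation}
Moreover, $M^2\,\ul(M,M,m_0)\to|m_0|/(4\G_*)$ as~$M\nearrow+\infty$. When~$\beta=0$, this limit equals~$12\alpha|m_0|$.
\end{cor}

Behind these results there is an inequality that involves no smallness assumption. Let~$P_t:=e^{t\Delta}$ be the heat semigroup of~$\Omega$. For a function~$f$ with mean~$\bar f$, we set
\[
N_t(f):=\int_\Omega(f-\bar f)\,P_t(f-\bar f).
\]
For a set~$D$, the quantity $N_t(\chi_D)+|D|^2$ is the probability that a stationary Brownian particle lies in~$D$ both at time~$0$ and at time~$t$.

\begin{theorem}\label{HEAT}
For every~$n\ge1$, every~$t>0$ and every measurable $f:\Omega\to[0,1]$,
\[
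N_t(f)\le N_t^*:=\frac2{\pi^2}\sum_{k\ge1\text{ odd}}\frac{e^{-\pi^2k^2t}}{k^2}.
\]
Equality holds if and only if~$f$ is the characteristic function of a slab of measure~$1/2$.
\end{theorem}

In Gauss space, the corresponding statement is Borell's theorem~\cite{Bor} that half-spaces are the sets most stable under noise. As~$t\searrow0$, Theorem~\ref{HEAT} recovers Hadwiger's theorem~\cite{Had} that a hyperplane parallel to a face bisects the cube with least area (see~\cite{Gla} for volumes close to~$1/2$). Since Theorem~\ref{HEAT} holds at all times, it can be integrated in~$t$, and this is how it reaches nonlocal operators:

\begin{cor}\label{CONS}
\begin{enumerate}
\item[(i)] For every measurable $f:\Omega\to[0,1]$,
\[
\G(f):=\int_\Omega(f-\bar f)\,\LL^{-1}(f-\bar f)\le\G_*,
\]
with the same equality cases as in Theorem~\ref{HEAT}.
\item[(ii)] The inequality $\|u-\bar u\|_{L^1(\Omega)}^2\le4\G_*\,\E(u)$ holds and is sharp. In particular, the best constant in $\|u-\bar u\|_{L^1}\le C\|\nabla u\|_{L^2}$ on the unit cube is~$1/\sqrt{12}$ in every dimension.
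\item[(iii)] In the periodic case, for every~$s\in(0,1/2)$, slabs are the only minimizers of the fractional perimeter $\int_D\int_{\R^n\setminus\widetilde D}|x-y|^{-n-2s}\,dy\,dx$ among the sets~$D$ of measure~$1/2$. Here~$\widetilde D$ is the periodic extension of~$D$.
\end{enumerate}
\end{cor}

For recent work on other periodic nonlocal problems with flat competitors, see~\cite{Bru} for the planar fractional perimeter and~\cite{Reg} for Ohta--Kawasaki energies.
\medskip

Our proof of Theorem~\ref{HEAT} is inspired by Barthe and Maurey~\cite{BM}, who obtained Hadwiger's theorem by viewing the cube as a Lipschitz image of Gauss space. At a positive time, the Gaussian correlation suggested by the Lipschitz constant is too large to give a sharp result. We choose instead the correlation that makes the comparison exact for a slab, and we show that this Gaussian pair still dominates reflected Brownian motion in the quadrant order (a notion from the theory of dependence, see~\cite{Leh}). On monotone sets this order passes to products, and Borell's theorem then applies. To deduce Theorem~\ref{MAIN}, we combine the robust version of Borell's theorem~\cite{MN,Eld} with a slicing inequality.

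Let us be clear about the scope of these results. The constant~$\varepsilon$ is not explicit. Also, for~$\beta>0$ our reflecting box differs from the exterior Neumann condition of~\cite{DPV}. That condition has no product structure, and we do not determine its optimal resources. For~$\beta=0$ the two conditions coincide.
\medskip

The paper is structured in this way. Section~\ref{SET} collects the tools that we need. Section~\ref{COP} contains the one-dimensional comparison with Gaussian pairs. In Section~\ref{BOR} we prove Theorem~\ref{HEAT}, a stability version of it, and Corollary~\ref{CONS}. In Section~\ref{OPTM} we prove Theorem~\ref{MAIN} and Corollary~\ref{RATE}. Some computations with the heat kernel of the circle are postponed to Appendix~\ref{APP}.

\section{Functional setting and rearrangements}\label{SET}

Let~$\T:=\R/2\Z$. We regard a function on~$\Omega$ as a function on~$\T^n$, by extending it evenly if~$\Omega$ is a box and then rescaling each variable. This operation preserves integrals. It replaces the eigenvalue $\pi^2\sum_i k_i^2/L_i^2$ of~$-\Delta$ with~$\pi^2|k|^2$, and therefore
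\begin{equation}\label{RED}
\begin{gathered}
\text{it does not increase~$\E$ and does not decrease~$N_t$; for a nonconstant function}\\
\text{of~$x_i$ alone, each of them is unchanged if and only if~$L_i=1$.}
\end{gathered}
\end{equation}
Also, an even slab of~$\T^n$ is centered at~$c=0$ or~$c=1$. Hence we can work on~$\T^n$, with normalized measure. For $H\in[0,1]$, we write $\chi_H$ for the characteristic function of $(-H,H)\subset\T$, which has mean~$H$. We note that $\psi_1\int v^2\le\E(v)$ whenever~$\int v=0$.

Since~$\psi$ is an unbounded Bernstein function, for each~$\ell\ge0$ there is a positive measure~$\sigma_\ell$ on~$(0,+\infty)$ such that
\begin{equation}\label{SUB}
\frac1{\psi(z)+\ell}=\int e^{-tz}\,d\sigma_\ell(t)\qquad\text{for all }z>0,
\end{equation}
see~\cite[Chapter~3]{SSV}. In particular,
\begin{equation}\label{GN}
\G(f)=\int N_t(f)\,d\sigma_0(t)\qquad\text{and}\qquad\G_*=\int N_t^*\,d\sigma_0(t).
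\end{equation}

The heat kernel of~$\T$, with respect to the usual length measure, is
\begin{equation}\label{THETA}
\theta(z)=\theta_t(z)=\frac12+\sum_{k\ge1}q^{k^2}\cos(k\pi z)
=\frac1{\sqrt{4\pi t}}\sum_{j\in\Z}e^{-(z+2j)^2/(4t)},\qquad q:=e^{-\pi^2t}.
\end{equation}
The following facts are proved in Appendix~\ref{APP}.

\begin{lem}\label{TH1}
The function~$\theta$ is positive and strictly decreasing on~$[0,1]$, and~$\theta'/\theta$ is convex there. On~$[1/2,1]$, the function~$\theta$ is convex and at most~$1/2$. Furthermore, $1-2q\le2\theta(1)<1-q$.
\end{lem}

For~$u\ge0$, let~$S_iu$ be its symmetric decreasing rearrangement in the variable~$x_i$, and let $u^\sharp:=S_n\cdots S_1u$. Then~$u^\sharp$ is \emph{monotone}, meaning that it is even in each variable and nonincreasing in each variable on~$(0,1)^n$.

The heat kernel of~$\T^n$ is a product of symmetric decreasing kernels. Hence the rearrangement inequality on the circle~\cite{BT} shows that~$S_i$ does not increase $Q_t(u):=\int u\,(u-P_tu)$. Moreover,
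\begin{equation}\label{EQ}
\E(u)=\alpha\lim_{t\searrow0}\frac{Q_t(u)}t+\beta c_s\int_0^{+\infty}Q_t(u)\,\frac{dt}{t^{1+s}}
\end{equation}
for some~$c_s>0$, where a term with zero coefficient is omitted. It follows that $\E(|u|)\le\E(u)$. Using also the Hardy--Littlewood inequality, for~$u,f\ge0$ we obtain
\begin{equation}\label{REA}
N_t(f)\le N_t(f^\sharp),\qquad\E(u^\sharp)\le\E(u),\qquad\int fu^2\le\int f^\sharp(u^\sharp)^2.
\end{equation}

\begin{lem}\label{EQCASE}
Let~$Q$ be either~$\E$ or~$Q_t$, and let~$u\ge0$. Suppose that~$u^\sharp$ is a nonconstant function of~$x_i$ alone and that $Q(u)=Q(u^\sharp)<+\infty$. Then~$u$ is a function of~$x_i$ alone, and its superlevel sets in~$\T$ are arcs.
\end{lem}

\begin{proof}
None of the~$n$ rearrangements changes~$Q$. For the first claim it is thus enough to show the following: if~$S_jw$ depends only on~$x_i$ and $Q(w)=Q(S_jw)$, then~$w$ depends only on~$x_i$.

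If~$j\ne i$, then~$w$ is constant on almost every circle in direction~$j$, so~$w=S_jw$. If~$j=i$, we denote the other variables by~$x'$ and observe that
\[
Q(w)\ge\int Q\big(w(\cdot,x')\big)\,dx'\ge Q(S_iw).
\]
The symbol of~$Q$ is strictly increasing in~$|k|$, so the first inequality is strict unless~$w$ is independent of~$x'$.

For the second claim we can now take~$n=1$. Since~$\theta$ is strictly decreasing, $Q_t(u)=Q_t(u^\sharp)$ forces~$u$ to be a translate of~$u^\sharp$, see~\cite{BH}. By~\eqref{EQ}, this also settles the case~$Q=\E$ with~$\beta>0$. If~$Q=\E$ and~$\beta=0$, equality holds in the one-dimensional P\'olya--Szeg\H{o} inequality. Then, by the coarea formula, almost every value of~$u$ is taken exactly twice, which gives the claim.
\end{proof}

We also need to know that functions of bounded energy cannot concentrate on small sets, uniformly in the dimension.

\begin{lem}\label{SMALL}
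For every~$\eta>0$ there exists~$\eta'>0$, independent of~$n$, such that $\int_Bv^2\le\eta\,\E(v)$ whenever $B\subset\T^n$, $|B|\le\eta'$ and~$\int v=0$.
\end{lem}

\begin{proof}
For~$t>0$ and $p:=1+e^{2\pi^2t}>2$, we have $\|P_tv\|_{L^p}\le\|v\|_{L^2}$ on~$\T$, see~\cite{Wei}. By tensorization, the same holds on~$\T^n$. Therefore
\[
\int_Bv^2\le2\int_B(P_tv)^2+2\int(v-P_tv)^2
\le2\left(\frac{|B|^{1-2/p}}{\psi_1}+\sup_{z>0}\frac{\min\{1,tz\}}{\psi(z)}\right)\E(v).
\]
The supremum tends to~$0$ as~$t\searrow0$. We choose first~$t$ and then~$\eta'$.
\end{proof}

Finally, let~$\varphi$ and~$\Phi$ be the standard Gaussian density and distribution function. Given~$\rho\in(0,1)$, let~$G$ and~$G'$ be standard Gaussian vectors such that the pairs~$(G_i,G_i')$ are independent and jointly Gaussian with correlation~$\rho$. We set
\[
J_\rho(a,b):=\PP\big(\Phi(G_1)<a,\ \Phi(G_1')<b\big).
\]
With $x:=\Phi^{-1}(a)$ and $y:=\Phi^{-1}(b)$, one has the classical identities
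\begin{equation}\label{JID}
\partial_aJ_\rho=\Phi\left(\frac{y-\rho x}{\sqrt{1-\rho^2}}\right),\qquad
\partial_\rho J_\rho=\varphi_\rho(x,y),\qquad
\partial_a^2J_\rho=-\frac{\rho\,\varphi_\rho(x,y)}{\varphi(x)^2},
\end{equation}
where~$\varphi_\rho$ is the density of~$(G_1,G_1')$. Also, $J_\rho(\frac12,\frac12)=\frac12-\frac{\arccos\rho}{2\pi}$.

\begin{theorem}[Borell~\cite{Bor}; Mossel and Neeman~\cite{MN}, see also~\cite{Eld}]\label{BMN}
Let~$\rho\in(0,1)$. If $A\subset\R^n$ has Gaussian measure~$a$, then $\PP(G\in A,\,G'\in A)\le J_\rho(a,a)$.

Moreover, let $A_j\subset\R^{n_j}$ be sets whose Gaussian measures tend to~$1/2$, and suppose that $\PP(G\in A_j,\,G'\in A_j)\to J_\rho(\frac12,\frac12)$. Then there are half-spaces whose symmetric differences with~$A_j$ have Gaussian measure tending to~$0$. The dimensions~$n_j$ are arbitrary.
\end{theorem}

\section{Comparison between reflected Brownian motion and Gaussian pairs}\label{COP}

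For $a,b\in[0,1]$, we define
\[
C_t(a,b):=\int_0^a\!\!\int_0^b\big(\theta(z-z')+\theta(z+z')\big)\,dz'\,dz
=ab+\frac2{\pi^2}\sum_{k\ge1}\frac{q^{k^2}}{k^2}\sin(k\pi a)\sin(k\pi b).
\]
This is the joint distribution function, at times~$0$ and~$t$, of the stationary reflected Brownian motion in~$(0,1)$. Setting $\Theta(z):=\int_0^z\theta$, we have $\Theta(1)=1/2$ and
\begin{equation}\label{CID}
\partial_aC_t=\Theta(a+b)-\Theta(a-b),\qquad
\partial_bC_t=\Theta(a+b)+\Theta(a-b),\qquad
\partial_tC_t=\partial_a^2C_t.
\end{equation}
We choose the correlation
\begin{equation}\label{RHO}
\rho=\rho(t):=\cos\omega,\qquad\text{where}\quad
\omega=\omega(t):=\frac\pi2-\frac4\pi\sum_{k\ge1\text{ odd}}\frac{q^{k^2}}{k^2}\in\Big(0,\frac\pi2\Big).
\end{equation}
In this way,
\begin{equation}\label{MATCH}
J_\rho\big(\tfrac12,\tfrac12\big)=C_t\big(\tfrac12,\tfrac12\big)=\frac12-\frac\omega{2\pi}=\frac14+N_t^*.
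\end{equation}
The aim of this section is the following comparison.

\begin{prop}\label{COPULA}
For every~$t>0$ we have $C_t\le J_{\rho(t)}$ on~$[0,1]^2$. The inequality is strict at all points of~$(0,1)^2$ other than~$(\frac12,\frac12)$.
\end{prop}

We write $K(t,a,b):=J_{\rho(t)}(a,b)-C_t(a,b)$. This function is invariant under $(a,b)\mapsto(b,a)$ and under $(a,b)\mapsto(1-a,1-b)$. We also set
\[
T:=\tan\frac\omega2\in(0,1)\qquad\text{and}\qquad\kappa:=\big(\theta(0)-\theta(1)\big)\tan\omega.
\]
From~\eqref{CID} and~\eqref{MATCH},
\begin{equation}\label{OMP}
\omega'(t)=2\pi\big(\theta(0)-\theta(1)\big).
\end{equation}
We use the coordinates $\Phi^{-1}(a)=X+Y$ and $\Phi^{-1}(b)=X-Y$, in which~\eqref{JID} gives
\begin{equation}\label{JXY}
\partial_aJ_\rho=\Phi(XT-Y/T)\qquad\text{and}\qquad\partial_bJ_\rho=\Phi(XT+Y/T).
\end{equation}

We start from the antidiagonal.

\begin{lem}\label{ANTI}
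We have $h(w):=K\big(t,\frac{1+w}2,\frac{1-w}2\big)>0$ for every~$w\in(0,1)$.
\end{lem}

\begin{proof}
Here~$X=0$ and $Y=\Phi^{-1}(\frac{1+w}2)$. By~\eqref{CID} and~\eqref{JXY},
\[
h'(w)=\frac12+\Theta(w)-\Phi(Y/T)\qquad\text{and}\qquad
h''(w)=\theta(w)-\frac1{2T}\,e^{-(T^{-2}-1)Y^2/2}.
\]
Both~$h$ and~$h'$ vanish at~$0$ and at~$1$, so~$h''$ has at least two zeros in~$(0,1)$. Its sign is that of $g(w):=\log(2T\theta(w))+(T^{-2}-1)Y^2/2$, and
\[
\frac{g'(w)}w=\frac{\theta'(w)}{w\,\theta(w)}+\frac{T^{-2}-1}2\cdot\frac{Y}{w\,\varphi(Y)}.
\]
The functions~$\theta'/\theta$ and~$Y$ are convex in~$w$ and vanish at~$0$, while~$1/\varphi(Y)$ is strictly increasing. Hence $g'(w)/w$ is strictly increasing, and~$g'$ changes sign at most once, from negative to positive.

It follows that~$h''$ has exactly two zeros~$w_1<w_2$, is negative between them, and is positive elsewhere. So~$h>0$ on~$(0,w_1]$ and on~$[w_2,1)$ by strict convexity, and then on~$[w_1,w_2]$ by concavity.
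\end{proof}

Next we show that, in a suitable square around the center, all critical points of~$K$ lie on the antidiagonal. For this we use three estimates that are proved in Appendix~\ref{APP}.

\begin{lem}\label{TH2}
For every~$t>0$,
\[
\kappa<\frac\pi2,\qquad T>4\int_{1/2}^1\theta(z)\,dz\qquad\text{and}\qquad T-\cot\omega\,\log\kappa>2\theta(1).
\]
\end{lem}

\begin{lem}\label{NOCRIT}
If~$X>0$, $Y\ge0$ and $(X+Y)^2\le\log\kappa$, then $\partial_aK+\partial_bK>0$.
\end{lem}

\begin{proof}
Let $\xi:=\sqrt{\log\kappa}$. By Lemma~\ref{TH2} we have~$\xi<0.673$, and so~$\Phi(\xi)<3/4$. Therefore
\[
0<\zeta:=a+b-1=\int_{-X}^X\varphi(Y+z)\,dz\le2\int_0^X\varphi\le\frac{\int_0^X\varphi}{2\int_0^\xi\varphi}\le\frac12.
\]
Since $\varphi(z)/(\xi-z)$ is increasing on~$(0,\xi)$, we deduce that
\begin{equation}\label{YZ}
1-2\zeta\ge\frac{\int_X^\xi\varphi}{\int_0^\xi\varphi}\ge\frac{\int_X^\xi(\xi-z)\,dz}{\int_0^\xi(\xi-z)\,dz}
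=\frac{(\xi-X)^2}{\xi^2}\ge\frac{Y^2}{\log\kappa}.
\end{equation}
We also have $\varphi(Y/T+zT)\ge e^{-(T^{-2}-1)Y^2/2}\,\varphi(Y+z)$ and $(1-T^2)/(2T)=\cot\omega$. Thus, by~\eqref{JXY} and the inequality~$e^{-r}\ge1-r$,
\[
\partial_aJ_\rho+\partial_bJ_\rho-1=T\int_{-X}^X\varphi(Y/T+zT)\,dz\ge\zeta\,\big(T-Y^2\cot\omega\big).
\]
On the other hand, \eqref{CID} gives $\partial_aC_t+\partial_bC_t-1=2\zeta\int_0^1\theta(1-\zeta z)\,dz$. Combining these facts with~\eqref{YZ}, we find that
\[
\frac{\partial_aK+\partial_bK}\zeta\ge T-(1-2\zeta)\cot\omega\,\log\kappa-2\int_0^1\theta(1-\zeta z)\,dz.
\]
By Lemma~\ref{TH1}, the right-hand side is concave in~$\zeta\in[0,1/2]$. By Lemma~\ref{TH2}, it is positive at~$\zeta=0$ and at~$\zeta=1/2$. Hence it is positive throughout.
\end{proof}

Outside this square we use the maximum principle.

\begin{proof}[Proof of Proposition~\ref{COPULA}]
Fix~$t_0>0$. The function~$K$ is continuous on $[0,t_0]\times[0,1]^2$, and it vanishes when~$t=0$ and when~$(a,b)$ lies on the boundary of the square. In particular, its minimum is nonpositive. We claim that every minimum point~$(t,a,b)$ with~$t>0$ and $(a,b)\in(0,1)^2$ has~$a=b=1/2$. Since $K(t,\frac12,\frac12)=0$, this gives both assertions.

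At such a point, set $x:=\Phi^{-1}(a)$. By~\eqref{JID}, \eqref{CID} and~\eqref{OMP},
\[
0\ge\partial_tK-\partial_a^2K=\varphi_\rho\,\big(-\omega'\sin\omega+2\pi e^{x^2}\cos\omega\big)
=2\pi\varphi_\rho\cos\omega\,\big(e^{x^2}-\kappa\big).
\]
The same holds with~$b$ in place of~$a$, and so $(|X|+|Y|)^2\le\log\kappa$. By symmetry, we can assume that~$X,Y\ge0$. Since $\partial_aK=\partial_bK=0$, Lemma~\ref{NOCRIT} gives~$X=0$. Since~$K\le0$ at this point, Lemma~\ref{ANTI} then gives~$Y=0$.
\end{proof}

\section{Noise stability and proofs of Theorem~\ref{HEAT} and Corollary~\ref{CONS}}\label{BOR}

In this section~$t>0$ is fixed and~$\rho$ is as in~\eqref{RHO}.

We begin with an observation. Let $E\subset(0,1)^n$ be a monotone set, that is, one whose characteristic function is nonincreasing in each variable. Its section in the first direction is an interval~$(0,H(x'))$. If $(U_i,V_i)$, for $i=1,\dots,n$, are independent pairs with uniform marginals on~$(0,1)$ and joint distribution functions~$F_i$, then
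\begin{equation}\label{SWAP}
\PP(U\in E,\ V\in E)=\EE\big[F_1\big(H(U'),H(V')\big)\big],
\end{equation}
where the primes denote the last~$n-1$ coordinates. The same formula holds in each direction. Consequently,
\begin{equation}\label{MONO}
\text{$\PP(U\in E,\ V\in E)$ does not decrease if any~$F_i$ is replaced with a larger one.}
\end{equation}

Now let $f:\T^n\to[0,1]$ be monotone, with mean~$a$. We add one variable and set
\begin{equation}\label{LIFT}
E:=\big\{(x_0,x)\in\T^{n+1}:|x_0|<f(x)\big\},\qquad
A:=\big\{g\in\R^{n+1}:(\Phi(g_0),\dots,\Phi(g_n))\in E\big\}.
\end{equation}
The set~$E$ is monotone and~$A$ has Gaussian measure~$a$. We claim that
\begin{equation}\label{CHAIN}
N_t(f)\le N_t(\chi_E)\le\PP(G\in A,\ G'\in A)-a^2\le J_\rho(a,a)-a^2\le N_t^*.
\end{equation}
The first inequality holds because~$f$ is the projection of~$\chi_E$ on the Fourier modes independent of~$x_0$. For the second, $N_t(\chi_E)+a^2$ is the probability in~\eqref{SWAP} with all~$F_i$ equal to~$C_t$. By~\eqref{MONO} and Proposition~\ref{COPULA}, we can replace them with~$J_\rho$ one at a time. The third inequality is Theorem~\ref{BMN}. For the last one, \eqref{JID} gives
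\[
J_\rho(a,a)-a^2=\int_0^\rho\frac{e^{-\Phi^{-1}(a)^2/(1+r)}}{2\pi\sqrt{1-r^2}}\,dr.
\]
This has its unique maximum at~$a=1/2$, where it equals~$N_t^*$ by~\eqref{MATCH}.

The strict inequality in Proposition~\ref{COPULA} yields a stability statement, uniform in the dimension.

\begin{prop}\label{STAB}
Let $f_j:\T^{n_j}\to[0,1]$ be monotone functions with $N_t(f_j)\to N_t^*$. Then there are indices~$i_j$ such that $\int|f_j(x)-\chi_{1/2}(x_{i_j})|\,dx\to0$.
\end{prop}

\begin{proof}
Let~$E_j$ and~$A_j$ be as in~\eqref{LIFT}. By~\eqref{CHAIN}, their measures tend to~$1/2$ and the second part of Theorem~\ref{BMN} applies. Hence there are unit vectors~$w=w^{(j)}$ such that~$A_j$ differs from $\{w\cdot g<0\}$ by a set of Gaussian measure~$o(1)$.

By the Cauchy--Schwarz inequality, the vector $\EE[G\chi_{A_j}(G)]$ is at Euclidean distance~$o(1)$ from $-w/\sqrt{2\pi}$. Its coordinates are nonpositive, because~$E_j$ is monotone. After changing~$w$ by~$o(1)$, we can thus suppose that all the coordinates of~$w$ are nonnegative. The sets
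\[
\widehat E_j:=\Big\{\sum_iw_i\,\Phi^{-1}(x_i)<0\Big\}\subset(0,1)^{n_j+1}
\]
are then monotone, and they differ from~$E_j$ by sets of measure~$o(1)$. So, when all the pairs~$(U_i,V_i)$ have distribution function~$C_t$,
\begin{equation}\label{NEAR}
p_j:=\PP\big(U\in\widehat E_j,\ V\in\widehat E_j\big)\to J_\rho\big(\tfrac12,\tfrac12\big).
\end{equation}
We claim that $w_*:=\max_iw_i\to1$. If not, along a subsequence $w_*\to\bar w\in[0,1)$.

Suppose that~$\bar w>0$. We replace~$C_t$ with~$J_\rho$ in all the coordinates except one that attains~$w_*$. Setting $k:=\sqrt{1-w_*^2}/w_*$, we obtain from~\eqref{SWAP} and~\eqref{MONO} that
\[
p_j\le\EE\big[C_t\big(\Phi(kG_1),\Phi(kG_1')\big)\big]
=J_\rho\big(\tfrac12,\tfrac12\big)-\EE\big[K\big(t,\Phi(kG_1),\Phi(kG_1')\big)\big].
\]
The equality holds because, if the last~$C_t$ is replaced too, we get the probability that~$G$ and~$G'$ both lie in a half-space of measure~$1/2$. Since~$k$ has a limit in~$(0,+\infty)$, the last expectation has a positive limit, by Proposition~\ref{COPULA}. This contradicts~\eqref{NEAR}.

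Suppose that~$\bar w=0$. By the Lindeberg central limit theorem, $\sum_iw_i\big(\Phi^{-1}(U_i),\Phi^{-1}(V_i)\big)$ converges in law to a Gaussian pair with standard marginals and correlation $r:=\EE[\Phi^{-1}(U_1)\Phi^{-1}(V_1)]$. Hoeffding's covariance identity (see~\cite{Leh}) gives
\[
\rho-r=\iint_{\R^2}K\big(t,\Phi(x),\Phi(y)\big)\,dx\,dy>0.
\]
Hence $p_j\to\frac12-\frac{\arccos r}{2\pi}<J_\rho(\frac12,\frac12)$, again contradicting~\eqref{NEAR}.

Thus~$w_*\to1$, so~$E_j$ differs from some $\{|x_{i_j}|<1/2\}$ by a set of measure~$o(1)$. The index~$i_j=0$ cannot occur infinitely often, since it would give $\int|f_j-1/2|\to0$ and $N_t(f_j)\to0$ along a subsequence. Averaging in~$x_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{HEAT}]
By~\eqref{RED}, it suffices to consider~$\T^n$. The inequality follows from~\eqref{REA} and~\eqref{CHAIN}, and slabs of measure~$1/2$ give equality by~\eqref{MATCH}.

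Conversely, suppose that $N_t(f)=N_t^*$. Then also $N_t(f^\sharp)=N_t^*$. Proposition~\ref{STAB}, applied to a constant sequence, shows that $f^\sharp=\chi_{1/2}(x_i)$ for some~$i$. By Lemma~\ref{EQCASE}, $f$ is the characteristic function of a slab of measure~$1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CONS}]
Claim~(i) follows from Theorem~\ref{HEAT} and~\eqref{GN}. For~(ii), we take $f:=\chi_{\{u>\bar u\}}$ and observe that
\[
\int_\Omega|u-\bar u|=2\int_\Omega f\,(u-\bar u)\le2\sqrt{\G(f)\,\E(u)}\le2\sqrt{\G_*\,\E(u)}.
\]
If~$D$ is a slab of measure~$1/2$ and $u:=\LL^{-1}(\chi_D-\frac12)$, then $\E(u)=\G_*$ and $\int_\Omega|u|\ge2\G_*$, so the constant is sharp.

As for~(iii), when~$|D|=1/2$ the fractional perimeter of~$D$ is a fixed positive multiple of $\int_0^{+\infty}\big(\frac14-N_t(\chi_D)\big)\,t^{-1-s}\,dt$. This is finite for slabs, because~$s<1/2$, and the claim follows from Theorem~\ref{HEAT}.
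\end{proof}

\section{Optimization of the resource and proofs of Theorem~\ref{MAIN} and Corollary~\ref{RATE}}\label{OPTM}

First, we show that a resource with small eigenvalue has large~$\G$.

\begin{lem}\label{BIG}
Let~$m\in\M$ and~$\lambda>0$. If $\E(u)\le\lambda\int mu^2$ for some~$u$ with~$\int u=1$, then
\[
|m_0|\,\big(1-\lambda\om/\psi_1\big)\le\lambda\,\G(m).
\]
\end{lem}

\begin{proof}
We can assume that $k:=1-\lambda\om/\psi_1>0$. For $v:=u-1$ we have
\[
\E(v)\le\lambda\Big(m_0+2\sqrt{\G(m)\,\E(v)}+\om\,\E(v)/\psi_1\Big).
\]
Hence $\lambda|m_0|\le2\lambda\sqrt{\G(m)\E(v)}-k\,\E(v)\le\lambda^2\G(m)/k$.
\end{proof}

Next, we study how the one-dimensional problem depends on the length of the favorable arc. For $H,\delta_0\in[0,1]$ and $|\Lambda|<\psi_1$, let
\[
\Gamma_{\Lambda,\delta_0}(H):=\max\left\{2\int_\T\chi_Hv+\Lambda\int_\T(\chi_H-\delta_0)v^2-\E(v)\;:\;\int_\T v=0\right\}.
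\]
For~$\Lambda=0$, this is $\Gamma(H):=\G(\chi_H)$. Writing $u=1+\Lambda v$, we see that, for $\Lambda\in(0,\psi_1)$,
\begin{equation}\label{EH}
e(H):=\min\left\{\E(u)-\Lambda\int_\T(\chi_H-\delta_0)u^2\;:\;\int_\T u=1\right\}
=\Lambda(\delta_0-H)-\Lambda^2\,\Gamma_{\Lambda,\delta_0}(H).
\end{equation}

\begin{lem}\label{ONED}
There exist $A>1/\psi_1$, $A'\in(0,A)$ and~$\eta_0>0$ with the following property. Set $W(\eta):=A$ if~$|\eta|\le\eta_0$, and $W(\eta):=A'$ otherwise. If~$\Lambda>0$ and $(\Lambda,\delta_0,\delta)$ is close enough to $(0,\frac12,\frac12)$, then
\[
e(\delta+\eta)\ge e(\delta)-b\Lambda\eta+\Lambda^2\,W(\eta)\,\eta^2\qquad\text{whenever }\delta+\eta\in[0,1].
\]
Here~$b$ does not depend on~$\eta$, and $b\to1$ as $(\Lambda,\delta_0,\delta)\to(0,\frac12,\frac12)$.
\end{lem}

\begin{proof}
By Corollary~\ref{CONS}(i), the continuous function~$\Gamma$ has its unique maximum on~$[0,1]$ at~$1/2$. By~\eqref{GN}, $\Gamma(H)=\int\big(C_t(H,H)-H^2\big)\,d\sigma_0(t)$. The second derivative of the integrand is $4\theta(2H)-2$, by~\eqref{CID}. For $H\in[\frac14,\frac34]$ it is bounded in modulus by~$4q$, by Lemma~\ref{TH1}. So we can differentiate under the integral, and Lemma~\ref{TH1} and~\eqref{SUB} give
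\begin{equation}\label{CURV}
-\frac{\Gamma''(1/2)}2=\int\big(1-2\theta_t(1)\big)\,d\sigma_0(t)>\int e^{-\pi^2t}\,d\sigma_0(t)=\frac1{\psi_1}.
\end{equation}

Since $\big|\int_\T(\chi_H-\delta_0)v^2\big|\le\E(v)/\psi_1$, we have $\Gamma_{\Lambda,\delta_0}\to\Gamma$ uniformly on~$[0,1]$ as~$\Lambda\to0$. We claim that the convergence also holds in~$C^2$ near~$H=1/2$.

To see this, for $|H-\frac12|<\frac14$ we use the diffeomorphism $\Psi(z):=z+(H-\frac12)\sin(\pi z)$ of~$\T$, which maps $(-\frac12,\frac12)$ onto~$(-H,H)$. We write the competitors as $v=w\circ\Psi^{-1}-\int_\T w\Psi'$, where~$w$ ranges in the fixed Hilbert space of functions with zero mean and finite energy. After this change of variable, $\chi_H$ becomes~$\chi_{1/2}$, the local part of~$\E$ acquires the weight~$1/\Psi'$, and the kernel $|z-z'|^{-1-2s}$ of the nonlocal part is multiplied by
\[
\Psi'(z)\,\Psi'(z')\left(\frac{\Psi(z)-\Psi(z')}{z-z'}\right)^{-1-2s}.
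\]
These weights are bounded above and below, and their derivatives in~$H$ of each order are bounded uniformly in~$z$ and~$z'$. Hence, for small~$|\Lambda|$, the functional takes the form $2\langle\ell,w\rangle-\langle Bw,w\rangle$. Here~$B$ is symmetric and coercive, and~$\ell$ and~$B$ depend smoothly, in norm, on~$(H,\Lambda,\delta_0)$. The maximum $\langle\ell,B^{-1}\ell\rangle$ is therefore smooth in these parameters, which proves the claim.

Now we fix~$A$ strictly between the two ends of~\eqref{CURV}. For suitable~$\eta_0$ and~$A'$, we have
\[
\Gamma_{\Lambda,\delta_0}(\delta+\eta)\le\Gamma_{\Lambda,\delta_0}(\delta)+\Gamma_{\Lambda,\delta_0}'(\delta)\,\eta-W(\eta)\,\eta^2.
\]
For~$|\eta|\le\eta_0$, this follows from the $C^2$ convergence. For~$|\eta|>\eta_0$, it follows from the uniform convergence, the uniqueness of the maximum of~$\Gamma$, and $\Gamma_{\Lambda,\delta_0}'(\delta)\to0$. By~\eqref{EH}, the lemma holds with $b:=1+\Lambda\Gamma_{\Lambda,\delta_0}'(\delta)$.
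\end{proof}

Let now~$\lambda_*$ be the eigenvalue~$\lambda_1$ of the resource $\om\chi_\delta-\um(1-\chi_\delta)$ on the circle~$\T$, with~$\delta$ as in~\eqref{BB}. It is positive by Lemma~\ref{BIG}. By~\eqref{REA}, it has an even eigenfunction, so every slab of~$\Omega$ has eigenvalue at most~$\lambda_*$. We set
\[
\Lambda:=\lambda_*(\om+\um),\qquad\delta_0:=\frac\um{\om+\um}\qquad\text{and}\qquad f:=\frac{m+\um}{\om+\um}.
\]
Then~$f$ takes values in~$[0,1]$, it has mean~$\delta<\delta_0$, and $\lambda_*m=\Lambda(f-\delta_0)$. By the definition of~$\lambda_*$,
\begin{equation}\label{POS}
\E(u)\ge\Lambda\int_\T(\chi_\delta-\delta_0)u^2\qquad\text{for every function~$u$ on~$\T$}.
\end{equation}

We test~\eqref{POS} with $u=1+r\LL^{-1}(\chi_\delta-\delta)$, where~$r>0$, and find that
\[
r^2\,\Gamma(\delta)\ge\Lambda\big(\delta-\delta_0+2r\,\Gamma(\delta)-r^2\,\Gamma(\delta)/\psi_1\big).
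\]
When~$\varepsilon\to0$ in~\eqref{BAL}, we have $\delta,\delta_0\to1/2$ and $\Gamma(\delta)\to\G_*$. Hence $\limsup\Lambda\le r$ for every $r\in(0,\psi_1)$. Choosing then~$r=\Lambda$, we conclude that
\begin{equation}\label{LAM}
\Lambda\to0\qquad\text{and}\qquad\liminf\frac{\delta_0-\delta}\Lambda\ge\G_*\qquad\text{as }\varepsilon\to0.
\end{equation}

\begin{prop}\label{RIG}
There exists $\varepsilon=\varepsilon(\alpha,\beta,s)>0$ such that, under~\eqref{BAL}, the following holds on~$\T^n$ for every~$n$. Suppose that~$m\in\M$, $u\ge0$, $\int u=1$ and
\begin{equation}\label{HYP}
\E(u)\le\lambda_*\int mu^2.
\end{equation}
Then equality holds in~\eqref{HYP}, $u$ is a nonconstant function of a single variable~$x_i$, and~$f$ is the characteristic function of a slab in that direction.
\end{prop}

\begin{proof}
If not, there is a sequence of counterexamples, in possibly varying dimensions, along which~$\varepsilon\to0$. We omit the index of the sequence. By~\eqref{REA}, the monotone functions $F:=f^\sharp$ and $U:=u^\sharp$ satisfy
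\begin{equation}\label{ZZ}
Z:=\E(U)-\Lambda\int(F-\delta_0)U^2\le\E(u)-\Lambda\int(f-\delta_0)u^2\le0.
\end{equation}

\emph{Step 1: $F$ is close to a slab.} By Lemma~\ref{BIG}, $(\delta_0-\delta)(1-\Lambda/\psi_1)\le\Lambda\,\G(F)$. Thus $\G(F)\to\G_*$, by~\eqref{LAM} and Corollary~\ref{CONS}(i). By~\eqref{GN}, the nonnegative functions $t\mapsto N_t^*-N_t(F)$ tend to~$0$ in~$L^1(\sigma_0)$. Along a subsequence, they tend to~$0$ at some fixed~$t>0$. Proposition~\ref{STAB} then provides an index~$i$ with $\int|F-\chi_{1/2}(x_i)|\to0$.

We denote by~$x'$ the variables other than~$x_i$, and we write the averages of~$F$ and~$U$ in the variable~$x_i$ as
\[
H(x')=\delta+\eta(x')\qquad\text{and}\qquad c(x')=1+\Lambda\gamma(x').
\]
Then~$\eta$ and~$\gamma$ have zero mean, $|\eta|\le1$, and~$\int|\eta|\to0$.

\emph{Step 2: slicing.} We have
\begin{equation}\label{SLICE}
\E(U)\ge\E(c)+\int\E\big(U(\cdot,x')\big)\,dx'.
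\end{equation}
Indeed, the Fourier modes with~$k_i=0$ contribute exactly~$\E(c)$, and for the others $\psi(\pi^2|k|^2)\ge\psi(\pi^2k_i^2)$. The inequality is strict if~$U$ contains a mode with~$k_i\ne0$ and~$k'\ne0$.

Each slice of~$U$ is symmetric decreasing, so $\int_\T FU^2\,dx_i\le\int_\T\chi_HU^2\,dx_i$. By~\eqref{EH} and~\eqref{SLICE},
\begin{equation}\label{ZE}
Z\ge\Lambda^2\,\E(\gamma)+\int e(\delta+\eta)\,(1+\Lambda\gamma)^2\,dx'.
\end{equation}
We now apply Lemma~\ref{ONED}. Using that~$e(\delta)\ge0$ by~\eqref{POS}, that~$\int\eta=0$, and that $(1+\Lambda\gamma)^2\ge1+2\Lambda\gamma$, we obtain
\begin{equation}\label{KEY}
0\ge\frac Z{\Lambda^2}\ge\E(\gamma)+\int\Big(W(\eta)\,\eta^2-2(b+A\Lambda)\,|\eta|\,|\gamma|-b\Lambda\gamma^2\Big)\,dx'.
\end{equation}
After completing the square, the integrand is at least $-(1+o(1))\,\gamma^2/W(\eta)$. The set $\{|\eta|>\eta_0\}$ has measure~$o(1)$, so Lemma~\ref{SMALL} gives
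\[
\int\frac{\gamma^2}{W(\eta)}\le\frac1A\int\gamma^2+\frac1{A'}\int_{\{|\eta|>\eta_0\}}\gamma^2
\le\left(\frac1{A\psi_1}+o(1)\right)\E(\gamma).
\]
Since~$A\psi_1>1$, it follows that~$\gamma=0$ far enough along the sequence. Then~\eqref{KEY} gives~$\eta=0$ and~$Z=0$.

\emph{Step 3: the equality case.} All the inequalities in~\eqref{ZZ}, \eqref{SLICE} and~\eqref{ZE} are now equalities. Thus equality holds in~\eqref{HYP}, the function~$U$ depends only on~$x_i$, and
\begin{equation}\label{ALLEQ}
\E(u)=\E(U),\qquad\int fu^2=\int_\T\chi_\delta U^2.
\end{equation}
In particular, $U$ gives equality in~\eqref{POS}, and so $(\LL+\Lambda\delta_0)U=\Lambda\chi_\delta U$. By~\eqref{SUB},
\[
U=\Lambda\int P_t(\chi_\delta U)\,d\sigma_{\Lambda\delta_0}(t).
\]
On~$(0,1)$, the derivative of $P_t(\chi_\delta U)$ is the integral of the positive kernel $\theta(z-z')-\theta(z+z')$ against the nonzero, nonpositive measure~$(\chi_\delta U)'$. Therefore~$U$ is strictly decreasing on~$(0,1)$.

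By Lemma~\ref{EQCASE}, $u$ depends only on~$x_i$ and its superlevel sets are arcs. Being equimeasurable with~$U$, it has no level set of positive measure. So the second identity in~\eqref{ALLEQ} and the bathtub principle force $f=\chi_{\{u>U(\delta)\}}$, which is the characteristic function of a slab. This contradicts the choice of the sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Let~$\varepsilon$ be as in Proposition~\ref{RIG}, and let~$m\in\M$ be a resource on~$\Omega$ with $\lambda_1(m)\le\lambda_*$. Taking the absolute value of an eigenfunction, we find~$u\ge0$ with mean~$1$ that satisfies~\eqref{HYP} on~$\Omega$. By~\eqref{RED}, it also satisfies~\eqref{HYP} on~$\T^n$.

By Proposition~\ref{RIG}, equality holds on~$\T^n$, and therefore on~$\Omega$. Hence $\lambda_1(m)=\lambda_*$, and the rescaling has not changed~$\E(u)$. By~\eqref{RED}, the direction~$i$ given by Proposition~\ref{RIG} has~$L_i=1$, so~$m$ is of the form~\eqref{BB} with~$D$ a slab of~$\Omega$. Since every slab has eigenvalue at most~$\lambda_*$, the proof is complete.
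\end{proof}

\begin{proof}[Proof of Corollary~\ref{RATE}]
Lemma~\ref{BIG} and its proof are valid on~$\Omega$. We apply it with $\lambda=\lambda_1(m)$. Since $\G(m)\le(\om+\um)^2\,\G_*$ by Corollary~\ref{CONS}(i), we obtain~\eqref{LOW}.

When $\om=\um=M$, we have $(\delta_0-\delta)/\Lambda=|m_0|/(4M^2\lambda_*)$. So~\eqref{LAM} and $\ul\le\lambda_*$ give $\limsup M^2\ul\le|m_0|/(4\G_*)$. The matching lower bound follows from~\eqref{LOW}. Finally, $\G_*=1/(48\alpha)$ when~$\beta=0$.
\end{proof}

\appendix

\section{Proofs of Lemmata~\ref{TH1} and~\ref{TH2}}\label{APP}

The facts about theta functions and elliptic functions used here can be found in~\cite[Chapters~XX and~XXI]{WW}.

\begin{proof}[Proof of Lemma~\ref{TH1}]
Jacobi's product formula reads
\[
2\theta(z)=\prod_{j\ge1}(1-q^{2j})\big(1+2q^{2j-1}\cos(\pi z)+q^{4j-2}\big).
\]
It shows that~$\theta>0$ and that~$\theta'<0$ on~$(0,1)$. It also shows that $2\theta(1)=\prod_j(1-q^{2j})(1-q^{2j-1})^2$ is decreasing in~$q$ and smaller than~$1-q$. The bound $2\theta(1)\ge1-2q$ comes from the first series in~\eqref{THETA}, which is alternating at~$z=1$.

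By~\eqref{THETA}, $\theta(1/2)$ equals~$\theta(1)$ with~$q^4$ in place of~$q$, so it is decreasing in~$q$ as well. For $z\in[1/2,1]$, the ratio
\[
\frac{\theta(z)}{\theta(1/2)}=\prod_{j\ge1}\left(1+\frac{2q^{2j-1}}{1+q^{4j-2}}\cos(\pi z)\right)
\]
is nonincreasing in~$q$. Hence $\theta''=\partial_t\theta\ge0$ on this interval, and~$\theta$ is there at most its limit as $t\nearrow+\infty$, which is~$1/2$.

Lastly, $(\log\theta)''(z)$ differs by a constant from $-\wp(z-1-i\pi t)$, where~$\wp$ is the Weierstrass function with periods~$2$ and~$2\pi it$. Since~$\wp'$ vanishes only at the half-periods, $(\log\theta)'''$ has no zero in~$(0,1)$. So~$\theta'/\theta$ is either convex or concave on~$[0,1]$. It vanishes at both ends and is negative in between, hence it is convex.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{TH2}]
We set $r:=\sqrt{4\pi t}$ and distinguish two cases.
\smallskip

\emph{Case $r\le0.96$.} Let $p:=e^{-\pi/r^2}<0.034$. By the second series in~\eqref{THETA},
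\[
r\big(\theta(0)-\theta(1)\big)=\sum_{j\in\Z}(-1)^jp^{j^2}\in[1-2p,1].
\]
By~\eqref{OMP}, the left-hand side is $d\omega/dr$. Since~$\omega=0$ at~$r=0$, we get $0.93\,r\le\omega\le r$. Therefore
\[
\kappa\le\frac{\tan\omega}\omega\le\tan1<\frac\pi2.
\]

The function $z(1-\Phi(z))$ is decreasing for~$z\ge1$. Also, $\sqrt{\pi/2}/0.96>1.3$ and $\Phi(1.3)>0.903$. Hence
\[
4\int_{1/2}^1\theta\le\frac4r\int_{1/2}^{+\infty}e^{-\pi z^2/r^2}\,dz
=4\left(1-\Phi\Big(\frac{\sqrt{\pi/2}}r\Big)\right)\le0.41\,r<\frac\omega2\le T.
\]

For the third inequality, we use $\log\kappa\le\frac{\tan\omega}\omega-1$ and $T+\cot\omega=1/\sin\omega$ to get
\[
T-\cot\omega\,\log\kappa\ge\frac1{\sin\omega}-\frac1\omega\ge\frac\omega6\ge0.155\,r.
\]
On the other hand, $p/r^2$ is increasing in~$r$ in this range, so
\[
2\theta(1)=\frac4r\,(p+p^9+\dots)\le\frac{4.01\,p}{r^2}\,r<0.15\,r.
\]

\emph{Case $r\ge0.96$.} Now $q=e^{-\pi r^2/4}<0.485$. Let $\nu:=\frac\pi2-\omega$. Since $\sum_{k\ge3\text{ odd}}k^{-2}<\frac14$, formula~\eqref{RHO} gives
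\begin{equation}\label{NU}
\frac4\pi\,q\le\nu\le\frac4\pi\Big(q+\frac{q^9}4\Big)\le1.275\,q<0.62.
\end{equation}
Using $\nu\cot\nu\le1-\nu^2/3$, we find that
\[
\kappa=2(q+q^9+\dots)\cot\nu\le\frac\pi2\,(1+2q^8)\Big(1-\frac{q^2}3\Big)<\frac\pi2.
\]
In particular, $\log\kappa<0.452$.

We have $T=\sec\nu-\tan\nu$ and $\cot\omega=\tan\nu$. Moreover, $\sec\nu\ge1+\nu^2/2$, and $\tan\nu\le\nu+\nu^2/4$ because~$\nu<0.62$. Integrating the first series in~\eqref{THETA} and using~\eqref{NU}, we obtain
\[
4\int_{1/2}^1\theta\le1-\frac4\pi\Big(q-\frac{q^9}3\Big)\le1-\nu+q^9<1-\nu+\frac{\nu^2}4\le T.
\]
Similarly,
\[
T-\cot\omega\,\log\kappa\ge\sec\nu-1.452\tan\nu\ge1-1.452\,\nu+0.137\,\nu^2\ge1-1.852\,q+0.22\,q^2,
\]
while $2\theta(1)\le1-2q+2q^4$. So it remains to check that $0.148+0.22\,q-2q^3>0$. This function is concave for~$q\ge0$, and it is positive at~$q=0$ and at~$q=0.485$, which concludes the proof.
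\end{proof}

\end{document}
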